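\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Zf}{\mathfrak{Z}_f}
\newcommand{\B}{\mathsf{B}}

\title{On Existential Non-Linear Expansions of Presburger Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R$ be the set of values of a non-linear integer-valued polynomial. The existential theory of Presburger arithmetic expanded with $\R$ is expected to be undecidable, but beyond degree two this has only been derived from open conjectures in Diophantine geometry. We prove it unconditionally for infinitely many predicates in every even degree greater than two, among them the binomial coefficients $\binom{n}{4}$. The proof rests on a criterion valid for all polynomials: multiplication is existentially definable as soon as some existential formula enforces superlinear polynomial growth. For \emph{every} non-linear polynomial predicate, including the perfect $k$-th powers, we further show that (i)~squaring is existentially definable outside a set with $O(N^\epsilon)$ elements up to $N$; (ii)~a single universal quantifier in front of a positive existential formula yields undecidability; and (iii)~the existential theory is undecidable in the presence of the powers of any fixed base.
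\end{abstract}

\section{Introduction}

The first-order theory of the integers with addition and order is decidable, by Presburger's theorem. Once multiplication is available, even the existential theory is undecidable, by the work of Davis, Putnam, Robinson, and Matiyasevich~\cite{Mat}. It is natural to ask how little of multiplication is needed for the second conclusion. A monadic \emph{polynomial predicate}, that is, a set $\R=f(\Z)$ where $f\in\Q[u]$ is integer valued and of degree at least $2$, supplies very little: one can assert that a number is a value of $f$, but one has no access to the argument at which the value is taken. We write
\[
\Zf=\langle \Z;0,1,+,-,<,\R\rangle .
\]
With negation and universal quantifiers one can speak of consecutive elements of $\R$, and it is classical that multiplication can then be recovered. Whether existential quantifiers suffice is a much harder question.

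B\"uchi raised this question for the perfect squares in the 1970s. He observed that the answer is positive provided that every sufficiently long sequence of squares with constant second difference $2$ consists of squares of consecutive integers. Vojta~\cite{Voj} deduced the latter statement from the Bombieri--Lang conjecture, and Xiao~\cite{Xiao} has announced an unconditional proof. In higher degree, Pasten~\cite{Pas13} treated perfect $k$-th powers under a generalisation of the $abc$ conjecture, and Pasten and Vidaux~\cite{PV} treated arbitrary polynomials under the conjecture of Caporaso, Harris, and Mazur on uniform bounds for rational points on curves. In their recent study of variable-bounded theories, Bacik, Nieuwveld, Ouaknine, Vahanwala, Venkatesh, and Wieser~\cite{BNO} prove decidability of several single-variable fragments, and record the decidability of $\exists\mathit{FO}(\Zf)$ for general $f$ as an open problem. As far as we know, it has not been settled for any polynomial of degree greater than~$2$.

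Our main results are as follows. All are unconditional, and none relies on~\cite{Xiao}.
\begin{enumerate}
\item Let $f=aq^k+b$, where $a\ne0$, $k\ge2$, and $q$ is a quadratic polynomial with distinct roots. Then multiplication is positive-existentially definable in $\Zf$, and
\[
\exists\mathit{FO}\langle \Z;0,1,+,-,<,\R\rangle
\]
is undecidable, even with a bounded number of variables (Thm.~\ref{thm:main}).
\item For every non-linear $f$ and every $\epsilon>0$, some positive existential formula defines the squaring function at all but $O(N^\epsilon)$ of the integers $1,\dots,N$ (Thm.~\ref{thm:almost}). As a consequence, it is undecidable whether a given positive existential formula with one free variable holds at every natural number (Thm.~\ref{thm:forall}).
\item For every non-linear $f$ and every integer $b\ge2$, the theory
\[
\exists\mathit{FO}\langle \Z;0,1,+,-,<,\R,b^{\N}\rangle
\]
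is undecidable (Thm.~\ref{thm:powers}). By contrast, the existential theory with two predicates $a^{\N}$ and $b^{\N}$ is decidable~\cite{KLNOW}.
\end{enumerate}

Let us illustrate these statements in concrete terms.
\begin{itemize}
\item The first result covers every quartic $\alpha u^4+\beta u^2+\gamma$ with $\alpha\beta\neq0$. It also covers the sums of initial cubes $1^3+\dots+u^3=(u(u+1)/2)^2$, and the binomial coefficients $\binom u4=((u^2-3u+1)^2-1)/24$.
\item \emph{No algorithm decides whether a system of linear equations with integer coefficients has a solution in numbers of the form $\binom u4$} (Cor.~\ref{cor:binom}). This is the statement that B\"uchi sought for squares, with another figurate number in their place.
\item \emph{For each fixed $k\ge2$, no algorithm decides whether a system of diagonal equations $\sum_j a_{ij}u_j^k=b_i+c_ix$ is solvable in $\N$ for every $x\in\N$} (Cor.~\ref{cor:diag}).
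\end{itemize}

The conditional proofs cited above rule out all long non-trivial B\"uchi sequences, or their analogues for $f$. We avoid this problem. A finite-difference argument shows that a sequence which \emph{varies slowly} is trivial, and slow variation can be certified by any definable relation that forces $y\ge x^{1+\delta}$ while admitting arbitrarily large pairs with $y\le x^C$. Such a relation therefore suffices to define multiplication (Thm.~\ref{thm:growth}). For the polynomials in the first result, we obtain one from a single-variable formula whose solutions are governed by a Pell equation. Solution sets of this kind also appear, for lower degrees, in the decision procedures of~\cite{BNO}. In degree at least $4$ their elements have two growing terms of different orders, and a linear combination of three of them isolates the smaller term. The second result has a different source: we show that the variety of B\"uchi sequences has no unexpected subvarieties of small degree, and then apply the determinant method.

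Several of these ideas have precedents. The finite-difference argument is of the kind used in D\"orge's proof of Hilbert's irreducibility theorem~\cite{Dor}. Reducing definability to a growth condition goes back to Julia Robinson~\cite{Rob}, and Kosovski\u{\i}~\cite{Kos} used relations of polynomial growth together with divisibility. Utreras~\cite{Utr} studied $k$-th powers in the presence of auxiliary relations; we have not been able to consult that paper, and claim no novelty for the case $f=u^k$ of the third result. Our analysis of subvarieties is a relative of the function-field versions of B\"uchi's problem~\cite{Voj,Pas11}.

We do not settle the open problem for all polynomials. In particular, the purely existential theory of the perfect $k$-th powers remains open for every $k\ge3$. There, two independent constraints on one variable lead to a Thue equation, which has only finitely many solutions, so the construction of Sec.~\ref{sec:main} cannot start. By Thm.~\ref{thm:growth}, one definable relation of superlinear polynomial growth is all that is missing.

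\section{Technical Preliminaries}

\subsection*{Definability}
A formula is \emph{primitive positive} if it is an existentially quantified conjunction of atoms. From now on, \emph{definable} means definable by such a formula. Definable relations are closed under conjunction and existential quantification. They include linear equations and inequalities with rational coefficients, and the relation $|x|\le y$.

If squaring is definable in an expansion of $\langle\Z;0,1,+,-,<\rangle$, then so is multiplication, as $2xy=(x+y)^2-x^2-y^2$. By Matiyasevich's theorem, every recursively enumerable relation is then definable. Substituting numerals into the definition of one undecidable set shows that, for some $m$, the fragment $\mathit{SMT}^m$ of prenex existential sentences with $m$ variables is undecidable.

Throughout, $f$ has degree $d\ge2$. If $f$ and $af+b$ are both integer valued, with $a,b\in\Q$ and $a\ne0$, then their value sets are definable from each other. We therefore assume that $f\in\Z[u]$ and that its leading coefficient $c$ is positive. Constants implied by $O$, $\ll$, $\gg$, and $\asymp$ may depend on $f$ and on parameters that have already been fixed.

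\subsection*{B\"uchi Vectors}
For $X=(X_1,\dots,X_d)$ put
\[
F_X(T)=f(T)+\sum_{j=1}^d X_j\,\frac{f^{(j)}(T)}{j!},
\qquad
\B_M(X)\;:=\;\bigwedge_{i=1}^M \R\bigl(F_X(i)\bigr).
\]
The map $X\mapsto F_X$ is an affine bijection from $\C^d$ to the polynomials of degree $d$ with leading coefficient $c$. The coefficients of $F_X$ are affine functions of $X$ with integer coefficients, so $\B_M$ is a formula of $\Zf$. If $X=(z,z^2,\dots,z^d)$ with $z\in\Z$, then $F_X(T)=f(z+T)$ and $\B_M(X)$ holds.

\begin{lemma}\label{lem:square}
If $X\in\Z^d$ and $F_X(T)=f(\alpha+\beta T)$ with $\alpha,\beta\in\Q$, then $X_2=X_1^2$.
\end{lemma}
\begin{proof}
Comparing leading coefficients gives $\beta=\pm1$. Hence the quantity
\[
\sum_{i<j}(r_i-r_j)^2=(d-1)e_1^2-2de_2
\]
is the same for $F_X(T)$ and for $f(X_1+T)$, where $r_1,\dots,r_d$ are the roots and $e_1,e_2$ their first two elementary symmetric functions. The difference of these two polynomials is $\sum_{j\ge2}(X_j-X_1^j)f^{(j)}(T)/j!$, of degree at most $d-2$. They thus have the same $e_1$, and therefore the same $e_2$. So the coefficient $c\binom d2(X_2-X_1^2)$ of $T^{d-2}$ in the difference is zero.
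\end{proof}

\subsection*{Diophantine Equations}
We use the standard description of the solutions of generalised Pell equations~\cite[Chap.~16]{JW}. The congruence below is obtained by passing to a power of the fundamental unit.

\begin{lemma}\label{lem:pell}
Let $n,Q$ be positive integers, with $n$ not a square. There is an element $\varepsilon=a+b\sqrt n$ of $\Z[\sqrt n]$ with norm $1$, with $a,b>0$, and with $\varepsilon\equiv1\pmod Q$. The elements of $\Z[\sqrt n]$ of any given non-zero norm form finitely many orbits under multiplication by $\varepsilon^{\Z}$.
\end{lemma}

For a finite set $S$ of primes and an integer $m\neq0$, let $[m]_S$ be the largest divisor of $m$ composed of primes in $S$. The next result is due to Gross and Vincent; we quote it from~\cite[Thm.~2.2]{BEG}. It is used only for Thm.~\ref{thm:powers}.

\begin{lemma}\label{lem:Spart}
Let $g\in\Z[u]$ have at least two distinct complex roots, and let $S$ be a finite non-empty set of primes. There is $\delta\in(0,1)$ such that $[g(u)]_S\ll|g(u)|^{1-\delta}$ for all $u\in\Z$ with $g(u)\ne0$.
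\end{lemma}

\subsection*{Algebraic Varieties}
We need two standard facts. First, the affine span of an irreducible variety of dimension $r$ and degree $e$ has dimension at most $e+r-1$~\cite[Lect.~18]{Har}. Second, by B\'ezout's inequality, a subset of $\C^n$ defined by any family of equations of degree at most $d$ has at most $d^n$ irreducible components~\cite{Hei}.

The \emph{height} of an integer vector is the largest absolute value of its coordinates. The following form of the Bombieri--Pila determinant method is due to Heath-Brown~\cite[Thm.~14]{HB} for hypersurfaces and to Broberg~\cite{Bro} in general; see also~\cite{Mar} and~\cite[App.~B]{BN}. It is used only for Prop.~\ref{prop:count}.

\begin{lemma}\label{lem:det}
Given $n,E\ge1$ and $\epsilon>0$, there is a constant $C$ with the following property. Let $Y\subseteq\C^n$ be an irreducible variety of dimension $r\ge1$ and degree $e\le E$, and let $H\ge1$. Then the integer points of $Y$ of height at most $H$ lie on at most
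\[
C\,H^{(r+1)e^{-1/r}+\epsilon}
\]
hypersurfaces of degree at most $C$, none of which contains $Y$.
\end{lemma}

\section{Multiplication from Growth}\label{sec:growth}

Let $G$ be a set of pairs of positive integers whose first coordinates are unbounded. Its \emph{growth exponent} is
\[
\theta(G)=\liminf_{(x,y)\in G,\ x\to\infty}\ \frac{\log y}{\log x}.
\]
This section is devoted to the following criterion. Note that $G$ may be arbitrarily sparse.

\begin{theorem}\label{thm:growth}
Let $f$ be any integer-valued polynomial of degree at least $2$, and let $\mathfrak A$ be $\Zf$ or any expansion of it. Multiplication is definable in $\mathfrak A$ if and only if some relation $G$ with $1<\theta(G)<\infty$ is definable in $\mathfrak A$.
\end{theorem}

We first solve the analogue of B\"uchi's problem for slowly varying sequences.

\begin{lemma}\label{lem:flat}
For each $\delta\in(0,1)$ there are positive integers $M$ and $H_0$ with the following property. Suppose that $F(T)=A_0+A_1T+\dots+A_dT^d\in\Z[T]$ satisfies
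\[
|A_0|\ge H_0,\qquad |A_j|\le|A_0|^{1-\delta}\quad(1\le j\le d),\qquad F(1),\dots,F(M)\in\R .
\]
Then $F(T)=f(\alpha+\beta T)$ for some $\alpha,\beta\in\Q$.
\end{lemma}
\begin{proof}
Fix an integer $N>1/\delta$, so that $N\ge2$, and put $M=d^2N$. Let $\rho=(|A_0|^\delta/(2d))^{1/d}$. For $H_0$ large we have $\rho\ge2M$, and
\[
|F(T)-A_0|\le d\,|A_0|^{1-\delta}\rho^d=|A_0|/2\qquad\text{for all complex $T$ with $|T|\le\rho$.}
\]
Again for $H_0$ large, the disc $|z-A_0|<2|A_0|/3$ contains no critical value of $f$. On this disc $f$ has $d$ holomorphic inverse branches, each of absolute value $O(|A_0|^{1/d})$. For each $i\in\{1,\dots,M\}$, some branch takes an integer value at $F(i)$. Hence there are a branch $g$ and a set $I\subseteq\{1,\dots,M\}$ of size $dN$ such that $h=g\circ F$ takes integer values on~$I$.

For distinct $i_0,\dots,i_N\in I$, the residue theorem expresses the divided difference of $h$ as
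\[
\sum_{k=0}^N\frac{h(i_k)}{\prod_{l\ne k}(i_k-i_l)}
=\frac1{2\pi\sqrt{-1}}\oint_{|T|=\rho}\frac{h(T)\,dT}{(T-i_0)\cdots(T-i_N)} .
\]
The right-hand side is $O(|A_0|^{1/d}\rho^{-N})=O(|A_0|^{(1-N\delta)/d})$, which tends to $0$ as $|A_0|\to\infty$. The left-hand side is a rational number whose denominator is bounded in terms of $M$. So for $H_0$ large all these divided differences vanish, and $h$ agrees on $I$ with a polynomial $p\in\Q[T]$ of degree less than $N$.

The polynomial $f\circ p-F$ has degree less than $dN$ and vanishes on $I$. Thus $F=f\circ p$, and $\deg F\le d$ forces $\deg p\le1$.
\end{proof}

Bounding one variable from \emph{above} by a power of another needs no additional hypothesis. We shall use such bounds to adjust the growth exponent.

\begin{definition}
A relation $U$ on the positive integers is a \emph{bound of exponent $\kappa\geq 1$} if there is a positive integer $C$ such that, for all $x,y\ge1$,
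\[
y\le x^\kappa/C\ \Longrightarrow\ U(x,y)\ \Longrightarrow\ y\le Cx^\kappa .
\]
\end{definition}

Since $C$ can be enlarged, it suffices to check the first implication for large $x$ and the second for large $y$. The relational composition of bounds of exponents $\kappa$ and $\kappa'$ is a bound of exponent~$\kappa\kappa'$.

\begin{lemma}\label{lem:bounds}
The structure $\Zf$ defines a bound $U$ of exponent $\kappa=d/(d-1)$ and a bound $U'$ of the smaller exponent $\kappa'=d^2/(d^2-1)$.
\end{lemma}
\begin{proof}
For $x,y\ge1$, let $U(x,y)$ assert that there are $r_0<r_1<r_2$ in $\R$ with $y\le r_0$ and $r_2-r_0\le x$. Suppose that this holds and that $y$ is large. Two of the $r_i$ are values of $f$ at distinct integers of the same sign, both of absolute value $\gg y^{1/d}$. The mean value theorem gives $x\gg y^{1-1/d}$, that is, $y\ll x^\kappa$. In the other direction, for large $x$ put $u=\lfloor\gamma x^{1/(d-1)}\rfloor$, where $\gamma>0$ is a small constant. The numbers $r_i=f(u+i)$ satisfy $r_2-r_0\le x$ and $r_0\gg x^\kappa$.

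Now take $M$ and $H_0$ from Lem.~\ref{lem:flat} with $\delta=1/d^2$. Enlarge $H_0$ so that $|f'(\alpha)|\gg f(\alpha)^{1-1/d}$ for all real $\alpha$ with $f(\alpha)\ge H_0$. For $x,y\ge1$, let $U'(x,y)$ assert that there are integers $A_0,\dots,A_d$ such that, with $F=\sum_jA_jT^j$,
\[
F(1),\dots,F(M)\in\R,\qquad A_0\ge H_0,\qquad A_0\ge y,\qquad |A_1|,\dots,|A_d|\le x,\qquad U(A_d,A_0).
\]
We claim that these conditions imply $x\gg A_0^{1-\delta}$, and hence $y\ll x^{\kappa'}$. This is clear if $x>A_0^{1-\delta}$. Otherwise Lem.~\ref{lem:flat} gives $F=f(\alpha+\beta T)$. Then $A_0=f(\alpha)$, and $U(A_d,A_0)$ yields $c\beta^d=A_d\gg A_0^{1-1/d}$. Therefore
\[
x\ge|A_1|=|\beta f'(\alpha)|\gg A_0^{1/d-1/d^2}\,A_0^{1-1/d}=A_0^{1-\delta}.
\]

In the other direction, let $\alpha$ be a large integer, and put $\beta=\lceil K\alpha^{1-1/d}\rceil$ and $F=f(\alpha+\beta T)$. If the constant $K$ is large enough then $U(A_d,A_0)$ holds. Moreover $A_0\asymp\alpha^d$, and $|A_j|\ll\alpha^{d-j}\beta^j\ll\alpha^{d/\kappa'}$ for $j\ge1$. Given a large $x$, the choice $\alpha=\lfloor\gamma x^{\kappa'/d}\rfloor$ with $\gamma>0$ small thus gives $|A_j|\le x$ for $j\ge1$, and $A_0\gg x^{\kappa'}$.
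\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:growth}]
If multiplication is definable, take for $G$ the graph of squaring. Conversely, let $G$ be definable with $1<\theta<\infty$, where $\theta=\theta(G)$.

\textbf{Step (1): lowering the exponent.} Consider the relation
\[
G'(x,y')\;:=\;\exists y\,.\,G(x,y)\wedge U'(y',y).
\]
For given $y$, every admissible $y'$ is $\gg y^{1/\kappa'}$, and some admissible $y'$ is $\ll y^{1/\kappa'}$. So $\theta(G')=\theta/\kappa'$. We replace $G$ by $G'$ for as long as the exponent exceeds $\kappa'$, and may thus assume that
\[
1<\theta\le\kappa'<\kappa .
\]

\textbf{Step (2): squaring on long intervals.} Choose $\delta\in(0,1)$ with $(1-\delta)\theta>1$. There is an integer $x_0$ such that $x\le y^{1-\delta}$ whenever $G(x,y)$ and $x\ge x_0$. Take $M$ and $H_0$ from Lem.~\ref{lem:flat}, and write $A_0,\dots,A_d$ for the coefficients of $F_X$. Let $S(z,w)$ assert that there are $x,y$ and $X\in\Z^d$ with $X_1=z$, $X_2=w$, and
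\[
\B_M(X),\qquad G(x,y),\qquad x\ge x_0,\qquad A_0\ge H_0,\qquad A_0\ge y,\qquad |A_1|,\dots,|A_d|\le x .
\]
These conditions give $|A_j|\le A_0^{1-\delta}$ for $j\ge1$. By Lems.~\ref{lem:flat} and~\ref{lem:square}, $S(z,w)$ implies $w=z^2$.

Fix $\theta'$ with $\theta<\theta'<\kappa$. There are pairs $(x,y)\in G$ with $x$ arbitrarily large and $y\le x^{\theta'}$. For such a pair put $L=\lfloor\gamma x^{1/(d-1)}\rfloor$, with $\gamma>0$ a small constant. Let $z\in[L,3L]$ be an integer and $X=(z,\dots,z^d)$. For large $x$ we have $|A_j|=|f^{(j)}(z)|/j!\le x$ for $j\ge1$, while $A_0=f(z)\gg x^\kappa$ exceeds both $y$ and $H_0$. Hence there are arbitrarily large $L$ such that $S(z,z^2)$ holds for all $z\in[L,3L]$.

\textbf{Step (3): squaring everywhere.} We claim that $w=v^2$ is equivalent to
\[
\exists z,w_-,w_0,w_+\,.\;S(z-v,w_-)\wedge S(z,w_0)\wedge S(z+v,w_+)\wedge w_--2w_0+w_+=2w .
\]
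The formula implies $2w=(z-v)^2-2z^2+(z+v)^2=2v^2$. If $w=v^2$, choose $L\ge|v|$ as in Step~(2) and take $z=2L$.
\end{proof}

\section{Powers of Quadratic Polynomials}\label{sec:main}

We now exhibit predicates that supply their own growth relation.

\begin{theorem}\label{thm:main}
Let $f=aq^k+b$ be integer valued, where $a,b\in\Q$, $a\ne0$, $k\ge2$, and $q\in\Q[u]$ is a quadratic polynomial with distinct roots. Then multiplication is definable in $\Zf$ by a primitive positive formula. Consequently, $\mathit{SMT}^m\langle\Z;0,1,+,-,<,\R\rangle$ is undecidable for some $m$.
\end{theorem}

The idea is visible for $f=(u^2-1)^2$. The formula $\R(x)\wedge\R(4x)$ leads to the equation $s^2-2t^2=-1$, and its positive solutions are $x=24^2,\ 840^2,\ 28560^2,\dots$ Consecutive solutions can be recognised by linear inequalities, and any three consecutive solutions $x_-,y,x_+$ satisfy
\[
x_+-1154\,y+x_-=1680\sqrt y+576 .
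\]
A linear term has thus produced a number of the order of $\sqrt y$.

For the general case, we complete the square and rescale, so as to assume that
\[
f=q^k,\qquad q(u)=(Au+B)^2-\Delta,\qquad A,B,\Delta\in\Z,\quad A\ge1,\quad\Delta\ne0 .
\]

\begin{lemma}\label{lem:lambda}
There are integers $u_0,v_0$, at both of which $Au+B$ and $q(u)$ are positive, such that $\lambda=q(u_0)/q(v_0)$ is not the square of a rational number.
\end{lemma}
\begin{proof}
Fix a large $v_0$. If no large $u_0$ is suitable, then $q(v_0)q(u)$ is a perfect square for all large $u$. Apply Lem.~\ref{lem:flat} for the predicate of perfect squares, with $\delta=1/3$, to $F(T)=q(v_0)q(u+T)$ with $u$ large. It follows that $F$ is the square of a linear polynomial, contrary to $\Delta\ne0$.
\end{proof}

Fix such a $\lambda$, and put $\nu=\Delta(1-\lambda)\ne0$. In terms of $s=Au+B$ and $t=Av+B$, the equation $q(u)=\lambda q(v)$ reads
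\begin{equation}\label{eq:conic}
s^2-\lambda t^2=\nu,\qquad s\equiv t\equiv B\pmod A .
\end{equation}
To an integer solution of \eqref{eq:conic} we attach the positive real number $w=(|s|+|t|\sqrt\lambda)^2$, and we write $\Omega$ for the set of all these numbers. Since $\nu^2/w=(|s|-|t|\sqrt\lambda)^2$, we have $w+\nu^2/w=2\nu+4\lambda t^2$. As $q(v)=t^2-\Delta$, it follows that $f(v)=\Phi(w)$, where
\begin{equation}\label{eq:Phi}
\Phi(w)=\left(\frac{w-2\Delta(1+\lambda)+\nu^2/w}{4\lambda}\right)^{k}
=c_0w^k+c_1w^{k-1}+O(w^{k-2})\qquad(w\to\infty).
\end{equation}
Here $c_0=(4\lambda)^{-k}>0$ and $c_1=-2k\Delta(1+\lambda)c_0$. The essential point is that $c_1\ne0$.

\begin{lemma}\label{lem:Omega}
There is a real number $\eta>1$ such that:
\begin{enumerate}
\item $\eta^k+\eta^{-k}$ is an integer;
\item $\Omega$ is contained in finitely many sets of the form $\gamma\eta^{\Z}$ with $\gamma>0$;
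\item $\Omega$ contains $w_0\eta^{\N}$ for some $w_0>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\lambda=n/l^2$ with $n,l$ positive integers. Then $n$ is not a square. Take $\varepsilon$ from Lem.~\ref{lem:pell} with $Q=Al$, and put $\eta=\varepsilon^2$. The number $\eta^k+\eta^{-k}$ is the trace of $\eta^k$, which proves~(1).

For $w\in\Omega$, the number $l\sqrt w=l|s|+|t|\sqrt n$ lies in $\Z[\sqrt n]$ and has norm $l^2\nu$. So (2) follows from Lem.~\ref{lem:pell}.

Finally, $(u_0,v_0)$ gives a solution $(s_0,t_0)$ of \eqref{eq:conic} in positive integers. Multiplying $ls_0+t_0\sqrt n$ by $\varepsilon^j$, with $j\ge0$, preserves its norm, the positivity of its two coordinates, and their residues modulo $Al$. The product is therefore $ls+t\sqrt n$ for another positive solution $(s,t)$ of \eqref{eq:conic}. This proves~(3).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
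Consider the definable set
\[
\mathcal E=\{x>0 : x\in\R\text{ and }\lambda^kx\in\R\}.
\]
Let $x\in\mathcal E$ be large, and write $x=q(v)^k$ and $\lambda^kx=q(u)^k$. As $q$ is bounded below, both $q(u)$ and $q(v)$ are positive, so $q(u)=\lambda q(v)$. Thus $x=\Phi(w)$ for some $w\in\Omega$, and $w\ge\lambda t^2$ tends to infinity with $x$. Conversely, $\Phi(w_0\eta^j)\in\mathcal E$ for all large $j$.

By Lem.~\ref{lem:Omega}, the numbers $(w'/w)^k$ with $w,w'\in\Omega$ have no accumulation point in $(0,\infty)$. Choose rationals $0<r<\eta^k<r'$ such that $\eta^k$ is the only one of these numbers in some open neighbourhood of $[r,r']$. If $x=\Phi(w)$ and $x'=\Phi(w')$ are large elements of $\mathcal E$, then $x'/x=(1+o(1))(w'/w)^k$ by \eqref{eq:Phi}. Hence, for large $x$ and $x'$,
\begin{equation}\label{eq:succ}
rx<x'<r'x\quad\Longleftrightarrow\quad w'=\eta w .
\end{equation}

Put $\tau=\eta^k+\eta^{-k}\in\Z$. Since $k\ge2$ and $\eta>1$, the number $c_2=c_1(\eta^{k-1}+\eta^{1-k}-\tau)$ is non-zero. Let $G(z,y)$ assert that $z>0$, that $y\in\mathcal E$, and that there are $x_-,x_+\in\mathcal E$ with
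\[
rx_-<y<r'x_-,\qquad ry<x_+<r'y,\qquad z=\operatorname{sgn}(c_2)\,(x_+-\tau y+x_-).
\]
This relation is definable. If $G(z,y)$ holds and $z$ is large, then $x_-$, $y$, and $x_+$ are all large. Writing $y=\Phi(w)$, we deduce from \eqref{eq:succ} that $x_\pm=\Phi(\eta^{\pm1}w)$. The terms in $w^k$ cancel in $x_+-\tau y+x_-$, and \eqref{eq:Phi} gives
\[
z=|c_2|\,w^{k-1}+O(w^{k-2}),\qquad y=c_0w^k+O(w^{k-1}).
\]
Taking $w=w_0\eta^j$ with $j$ large shows that $G$ contains pairs with $z$ arbitrarily large. Therefore $\theta(G)=k/(k-1)$, and Thm.~\ref{thm:growth} applies.
\end{proof}

\begin{corollary}\label{cor:binom}
There is an integer matrix $(a_{ij})$ for which no algorithm decides, given an integer vector $(b_i)$, whether the system $\sum_ja_{ij}\binom{u_j}{4}=b_i$ has a solution in integers.
\end{corollary}
\begin{proof}
The polynomial $\binom u4$ is non-negative on $\Z$ and takes the values $0$ and $1$. By Kamke's solution of Waring's problem for polynomials~\cite{Kam}, there is an $s$ such that the sums of $s$ of its values are exactly the natural numbers. Take a primitive positive definition of an undecidable recursively enumerable set. Replace each quantified variable by a difference of two such sums, each inequality by an equation with such a sum as slack, and each atom $\R(t)$ by an equation $t=\binom u4$. The result is a system of the stated form, in which the free variable affects only the right-hand side.
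\end{proof}

\section{Arbitrary Polynomial Predicates}

From here on, $f$ is again an arbitrary integer-valued polynomial of degree $d\ge2$.

\subsection{Powers of a Fixed Base}

\begin{theorem}\label{thm:powers}
For every integer $b\ge2$, multiplication is definable in $\langle\Z;0,1,+,-,<,\R,b^{\N}\rangle$. In particular, the existential theory of this structure is undecidable.
\end{theorem}
\begin{proof}
Fix an integer $i$ such that $f^{(j)}(i)>0$ for $1\le j\le d$. Let $G(x,y)$ assert that there are $X_1\le\dots\le X_d$ in $b^{\N}$ with $X_1=x$, $X_d=y$, and $\R(F_X(i))$. This relation contains all pairs $(b^n,b^{dn})$, so $\theta(G)\le d$.

The polynomial $g(u)=f(u)-f(i)$ has degree at least $2$ and a simple root at $i$, so it has at least two distinct roots. If $G(x,y)$ holds, then for some $u\in\Z$,
\[
g(u)=\sum_{j=1}^dX_j\,\frac{f^{(j)}(i)}{j!} .
\]
This integer is positive, is $O(y)$, and is divisible by $x$. With $S$ the set of primes dividing $b$, Lem.~\ref{lem:Spart} gives $x\le[g(u)]_S\ll y^{1-\delta}$. Hence $\theta(G)>1$, and Thm.~\ref{thm:growth} applies.
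\end{proof}

\subsection{B\"uchi's Problem with Few Exceptions}

Without any auxiliary predicate, we can define squaring almost everywhere.

\begin{theorem}\label{thm:almost}
For every $\epsilon>0$ there are a primitive positive formula $\sigma(z,w)$ of $\Zf$ and a set $\mathcal N$ of positive integers, with $|\mathcal N\cap[1,N]|=O(N^\epsilon)$, such that for all $z\ge1$:
\begin{enumerate}
\item $\sigma(z,z^2)$ holds;
\item if $z\notin\mathcal N$, then $\sigma(z,w)$ implies $w=z^2$.
\end{enumerate}
\end{theorem}

The proof counts integer points on the variety
\[
V_M=\{(X,u_1,\dots,u_M)\in\C^{d+M} : f(u_i)=F_X(i)\text{ for }1\le i\le M\}.
\]
Its projection to the $X$-coordinates has finite fibres, so $\dim V_M\le d$. Let $\Sigma$ be the set of $X\in\C^d$ such that $F_X(T)=f(\alpha+\beta T)$ for some $\alpha,\beta\in\C$; necessarily $\beta^d=1$.

\begin{lemma}\label{lem:geom}
Let $e\ge1$ and $M>d^{\,e+d+1}$. If $Y\subseteq V_M$ is an irreducible variety of positive dimension and degree at most $e$, then $X(P)\in\Sigma$ for every $P\in Y$.
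\end{lemma}
\begin{proof}
Let $W$ be the vector space of restrictions to $Y$ of affine functions on $\C^{d+M}$. By the bound on the affine span, $\dim W\le e+d$. Consider
\[
Z=\{(t,\omega)\in\C\times W : f(\omega(P))=F_{X(P)}(t)\text{ for all }P\in Y\}.
\]
This set is defined by equations of degree at most $d$, so it has at most $d^{\,e+d+1}$ irreducible components. It contains the $M$ points $(i,u_i|_Y)$. Hence $t$ is non-constant on some component $\Gamma$ of $Z$.

For $P\in Y$, let $h_P$ be the regular function $(t,\omega)\mapsto\omega(P)$ on $\Gamma$. It satisfies
\begin{equation}\label{eq:hP}
f(h_P)=F_{X(P)}(t),
\end{equation}
and so is integral over $\C[t]$. The evaluations at points of $Y$ span the dual of $W$, so the whole coordinate ring of $\Gamma$ is integral over $\C[t]$. Thus $\Gamma$ is a curve, and on its smooth projective model the functions $h_P$ can have poles only at poles of $t$.

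Fix a pole $v$ of $t$. The polynomials $f$ and $F_{X(P)}$ have the same degree and leading coefficient. By \eqref{eq:hP}, $h_P$ has a pole of the same order as $t$ at $v$, and near $v$ we have
\[
\prod_{\beta^d=1}(h_P-\beta t)=h_P^d-t^d=O(|t|^{d-1}).
\]
Any two factors differ by a non-zero multiple of $t$, so at least $d-1$ of them have a pole of the same order as $t$. The remaining factor is therefore regular at $v$. Each Laurent coefficient of $h_P$ at $v$ is an affine function of $P$. So for each $\beta$, the set of $P\in Y$ for which $h_P-\beta t$ is regular at $v$ is Zariski closed. As $Y$ is irreducible, a single $\beta$ serves for all $P$.

Now fix $Q\in Y$ and put $h=h_Q$. By the previous paragraph, $h_P-h$ has no poles, so it is a constant $a(P)$, and
\[
f(h+a(P))=F_{X(P)}(t)\in\C[t].
\]
Since $\dim Y\ge1$, the vector $X(P)$ takes infinitely many values, and hence so does $a(P)$. By interpolation, every coefficient of $f(h+a)$, viewed as a polynomial in $a$, lies in $\C[t]$. The coefficient of $a^{d-1}$ is $dch$ plus a constant, so $h\in\C[t]$. By \eqref{eq:hP}, $h$ has degree $1$ in $t$. Thus $X(P)\in\Sigma$ for all $P$.
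\end{proof}

\begin{proposition}\label{prop:count}
For every $\epsilon>0$ there is an $M$ such that the number of $X\in\Z^d$ of height at most $H$ satisfying $\B_M(X)$ and $X_2\ne X_1^2$ is $O(H^\epsilon)$.
\end{proposition}
\begin{proof}
Choose an integer $e$ such that $(r+1)e^{-1/r}\le\epsilon/(2d)$ for $1\le r\le d$. Take $M$ large enough for Lem.~\ref{lem:geom}, and also for Lem.~\ref{lem:flat} with $\delta=1/(2d)$.

\textbf{Case (1): $X\in\Sigma$.} Write $F_X=f(\alpha+\beta T)$ with $|\beta|=1$. If the height of $X$ is large then so is $|\alpha|$. The constant coefficient of $F_X$ then has absolute value $\asymp|\alpha|^d$, and the others are $O(|\alpha|^{d-1})$. By Lems.~\ref{lem:flat} and~\ref{lem:square}, $\B_M(X)$ implies $X_2=X_1^2$. So this case contributes finitely many vectors.

\textbf{Case (2): $X\notin\Sigma$.} Each vector to be counted lifts to an integer point of $V_M$ of height $O(H)$. It therefore suffices to apply the following claim to the components of $V_M$: for every $E$, an irreducible variety $Y\subseteq V_M$ of dimension $r$ and degree at most $E$ contains $O(H^{r\epsilon/d})$ integer points of height at most $H$ with $X\notin\Sigma$. Here the implied constant depends on $E$ but not on $Y$.

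We prove the claim by induction on $r$, the case $r=0$ being trivial. Let $r\ge1$. If $\deg Y\le e$, there are no such points, by Lem.~\ref{lem:geom}. Otherwise Lem.~\ref{lem:det}, applied with $\epsilon/(2d)$, covers the points by $O(H^{\epsilon/d})$ hypersurfaces of bounded degree that do not contain $Y$. By B\'ezout's theorem, each of them meets $Y$ in boundedly many irreducible varieties of dimension $r-1$ and bounded degree. By induction, each of these contributes $O(H^{(r-1)\epsilon/d})$ points.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:almost}]
Composing the relation $U$ of Lem.~\ref{lem:bounds} with itself sufficiently often, we obtain a definable bound $U^*$ of some exponent $\kappa^*\ge d$. Let $C$ be its constant, and take $M$ from Prop.~\ref{prop:count} with $\epsilon/\kappa^*$ in place of $\epsilon$. Put
\[
\sigma(z,w)\;:=\;\exists X,y\,.\;X_1=z\wedge X_2=w\wedge\B_M(X)\wedge U^*(Cz,y)\wedge\bigwedge_{j=1}^d|X_j|\le y .
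\]
For $z\ge1$, the choice $X=(z,\dots,z^d)$ and $y=z^d$ witnesses $\sigma(z,z^2)$. Let $\mathcal N$ be the set of $z\ge1$ such that $\sigma(z,w)$ holds for some $w\ne z^2$. Each $z\in\mathcal N\cap[1,N]$ is the first coordinate of a vector of height $O(N^{\kappa^*})$ counted in Prop.~\ref{prop:count}. There are $O(N^\epsilon)$ such vectors.
\end{proof}

\subsection{One Universal Quantifier and Undecidability}

The exceptional set in Thm.~\ref{thm:almost} prevents a direct reduction from Hilbert's tenth problem, since a single spurious witness can make an existential sentence true. We get around this by letting a universally quantified variable range over many codes for each candidate solution.

\begin{theorem}\label{thm:forall}
For every recursively enumerable set $\mathcal W\subseteq\N$ there is a primitive positive formula $\varphi(a,x)$ of $\Zf$ such that, for all $a\in\N$,
\[
a\notin\mathcal W\quad\Longleftrightarrow\quad\forall x\ge0\,.\,\varphi(a,x).
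\]
In particular, the $\forall\exists^m$ fragment of the theory of $\Zf$ is undecidable for some $m$, even without negation.
\end{theorem}
\begin{proof}
By Matiyasevich's theorem, there is an integer polynomial $D$ such that $a\in\mathcal W$ if and only if $D(a,\mathbf n)=0$ for some $\mathbf n\in\N^r$. Let $J\colon\N^r\to\N$ be the iterated Cantor pairing function. It is a bijection given by a polynomial with rational coefficients, and $n_i\le J(\mathbf n)$ for all $i$. Every $x\in\N$ can be written in exactly one way as $x=p^2+J(\mathbf n)$ with $p\in\N$ and $J(\mathbf n)\le2p$. Consider
\[
\psi(a,x)\;:=\;\exists p,\mathbf n\ge0\,.\;x=p^2+J(\mathbf n)\ \wedge\ J(\mathbf n)\le2p\ \wedge\ D(a,\mathbf n)^2>0 .
\]
Introducing variables for intermediate results, we rewrite $\psi$ as an existentially quantified conjunction of linear constraints and equations $w=v^2$. There is a constant $K$ such that, whenever $x\ge a+2$ and $\psi(a,x)$ holds, every $v$ that is squared satisfies $|v|\le x^K$.

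Choose an integer $s\geq 1$ with $2^s>K$, and take $\sigma$ and $\mathcal N$ from Thm.~\ref{thm:almost} with $\epsilon=2^{-s-3}$. Let $\mathrm{Sq}(x;v,w)$ assert that there are $x_0,\dots,x_{s+1}$ and $w_-,w_0,w_+$ such that
\begin{gather*}
x_0=x,\qquad \sigma(x_j,x_{j+1})\quad(0\le j\le s),\qquad |v|<x_s,\\
\sigma(x_{s+1}-v,w_-),\qquad\sigma(x_{s+1},w_0),\qquad\sigma(x_{s+1}+v,w_+),\qquad w_--2w_0+w_+=2w .
\end{gather*}
For $x\ge2$ and $|v|\le x^K$, the formula $\mathrm{Sq}(x;v,v^2)$ holds, with $x_j=x^{2^j}$.

Call $x\ge2$ \emph{good} if $\mathcal N$ contains none of the numbers $x^{2^j}$ with $0\le j\le s$, and does not meet the open interval $(L^2-L,\,L^2+L)$, where $L=x^{2^s}$. For good $x$, the formula $\mathrm{Sq}(x;v,w)$ forces $x_j=x^{2^j}$ for all $j$, and then $w=v^2$. The intervals belonging to distinct $x$ are disjoint. So the number of $x\le N$ that are not good is $O(N^{2^{s+1}\epsilon})=O(N^{1/4})$.

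Let $\psi'(a,x)$ be obtained from $\psi$ by replacing each equation $w=v^2$ by $\mathrm{Sq}(x;v,w)$. For $x\ge a+2$, the formula $\psi(a,x)$ implies $\psi'(a,x)$, and the converse holds when $x$ is good.

If $a\notin\mathcal W$, then $\psi(a,x)$ holds for all $x\in\N$, so $\psi'(a,x)$ holds for all $x\ge a+2$. If instead $D(a,\mathbf n)=0$, then $\psi(a,x)$ fails at $x=p^2+J(\mathbf n)$ for every large $p$. For large $N$ there are at least $\sqrt N/2$ such $x$ in $[a+2,N]$. One of them is good, and $\psi'(a,x)$ fails there. We may thus take $\varphi(a,x):=\psi'(a,x+a+2)$.
\end{proof}

\begin{corollary}\label{cor:diag}
For each $k\ge2$ there are an integer matrix $(a_{ij})$ and an integer vector $(c_i)$ for which no algorithm decides, given an integer vector $(b_i)$, whether the system $\sum_ja_{ij}u_j^k=b_i+c_ix$ has a solution in $\N$ for every $x\in\N$.
\end{corollary}
\begin{proof}
Apply Thm.~\ref{thm:forall} to $f=u^k$ and an undecidable set $\mathcal W$. The witnesses that we exhibited for $U$ and $\sigma$ involve only values of $f$ at non-negative arguments. The equivalence in the theorem therefore persists if each atom $\R(t)$ is strengthened to $t=u^k$ with $u\in\N$. Quantified variables and inequalities are then eliminated as in Cor.~\ref{cor:binom}, using the Hilbert--Waring theorem.
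\end{proof}

\end{document}
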